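\documentclass[reprint,aps,prl,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}

\begin{document}

\title{Heavy Tails in Overlap Spectra at and below 3D Edwards--Anderson Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove inequalities for the bulk spectrum of overlap matrices built from cross-sections of the three-dimensional Edwards--Anderson spin glass. They bound the variance, fourth moment and tails of the limiting spectrum from below by the connected overlap correlation. They hold at every temperature and for every coupling distribution, with no assumption of mixing, of Wick factorization, or about the number of pure states. It follows that a Gaussian, or any $q$-Gaussian with $q\le1$, can arise only if the correlation summed along a line grows at most logarithmically. The measured exponent $\eta\simeq-0.39$ violates this condition: at a continuous transition with this exponent the sixth spectral moment is infinite, so the Gaussian reported at $T_c$ is a finite-size effect. In a droplet phase even the kurtosis is infinite. For an anisotropically diluted model we exclude the Gaussian, without numerical input, at every temperature at which a transition could occur. The variance of the bulk, rather than its shape, provides a spectral order parameter.
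\end{abstract}

\maketitle

\textit{Introduction.}---The ordered phase of the three-dimensional Edwards--Anderson (EA) spin glass \cite{EA} has two competing descriptions. The droplet picture has a single pair of pure states \cite{FH}, whereas replica symmetry breaking (RSB) has infinitely many \cite{Parisi}. Observables that detect the transition without committing to either are therefore of particular interest.

\"Onder, Saberi and Moessner \cite{OSM1} proposed such an observable from random matrix theory. They read the overlap of two replicas on a lattice plane as an $L\times L$ matrix and fitted its bulk spectrum by Tsallis $q$-Gaussians. The index $q$ rose from $-1$ (semicircle) at high temperature to $1$ (Gaussian) at $T_c$, where sizes up to $L=22$ were equilibrated for Gaussian couplings. They suggested that the Gaussian indicates criticality for any disorder distribution, and that averaging over samples sustains it below $T_c$.

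Later analytical work relates such spectra to correlation functions. For Gaussian fields and functions of independent variables, the covariance determines the limiting spectrum \cite{BMP,PP,CHS}. Saberi and Moessner \cite{SM} applied this to thresholded Gaussian fields with covariance $r^{-a}$, and found a formula for the fourth moment and an algebraic tail of index $2/(1-a)$ for $a<1$. Reference~\cite{OSM2} treats the EA model itself by Wick contractions and a Dyson equation, while noting that higher cumulants need not be negligible at criticality. The EA overlap at and below $T_c$ is not known to satisfy the hypotheses of any of these methods. Under RSB it is not even ergodic.

Here, we derive bounds that apply to the actual Gibbs measure in every phase. We freeze both replicas on a grid of walls, which makes the enclosed cubes independent. A convexity argument then shows that the frozen background, whatever its structure, cannot remove the large eigenvalues generated by thermal fluctuations inside the cubes.

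We find that the fourth-moment formula and the algebraic tails of Ref.~\cite{SM} survive as rigorous lower bounds throughout the phase diagram. Combined with published decay exponents, these bounds exclude the Gaussian at $T_c$ and below it. The exponents are an input, and we do not derive them.

\textit{Model.}---We consider
\begin{equation}
H=-\sum_{\langle\x,\y\rangle}J_{\x\y}s_\x s_\y ,\qquad s_\x=\pm1,
\end{equation}
on a periodic cubic lattice of side $L$ at temperature $T>0$. The couplings are independent, with a law that may depend on the bond direction only. Two replicas are drawn independently for the same couplings, and $\E$ denotes the combined thermal and disorder average. Restricting $\tau_\x=s^{(1)}_\x s^{(2)}_\x$ to a lattice plane gives a matrix $\tau$. As in Ref.~\cite{OSM1},
\begin{equation}
\M=\frac{\tau+\tau^T}{2\sqrt L}.
\end{equation}
Let $P_L$ be the eigenvalue distribution of $\M$, pooled over all samples. Since $\tr\M^2\le L$, the $P_L$ have weak limit points as $L\to\infty$. Let $P$ be any of them, and write $\mu_p=\int|\lambda|^p\,dP$, so that $\mu_2\le1$. Discarding one outlier, or any $o(L)$ eigenvalues, does not change $P$.

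We pass to a further subsequence along which the law of $(J,s^{(1)},s^{(2)})$ converges in every finite window. In the limit, let $\F_B$ denote the couplings together with both replicas outside a box $B$. As $B$ grows, expectations conditional on $\F_B$ converge, by the backward martingale theorem, to expectations in the pure states occupied by the two replicas \cite{Georgii}. In particular $\E[\tau_\x|\F_B]\to\bar\tau_\x=m^{(1)}_\x m^{(2)}_\x$, the product of the pure-state magnetizations. We use the full and the connected correlation,
\begin{equation}
C(\x)=\E\,\tau_{\mathbf 0}\tau_\x,\qquad
\Gamma(\x)=C(\x)-\E\,\bar\tau_{\mathbf 0}\bar\tau_\x .
\end{equation}
The first is the limit of the usual correlator $[\langle s_{\mathbf 0}s_\x\rangle^2]_J$. If the Gibbs state is almost surely unique, spin-flip symmetry gives $\bar\tau=0$ and $\Gamma=C$.

For a correlation function $F$, let $F(r)$ be the mean of its values at distance $r$ along the two in-plane axes. Let $F_R$ be the $R\times R$ matrix with entries $F(i-j)$, and define the line susceptibility
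\begin{equation}
\chi_R[F]=\frac1R\sum_{i,j=1}^RF(i-j).
\end{equation}

\textit{Correlation bounds on the bulk spectrum.}---Our main result needs no further hypothesis. For every $R$ and every convex nondecreasing $f$ on $[0,\infty)$ with $f(0)=0$,
\begin{equation}
\int f(\lambda^2)\,dP\;\ge\;\frac1R\tr f\!\left(\tfrac12\Gamma_R\right).
\label{eq:main}
\end{equation}
The fourth moment obeys a bound that is stronger by a factor of two,
\begin{equation}
\mu_4\;\ge\;\frac12\sum_{r\in\mathbb Z}\Gamma(r)^2 .
\label{eq:four}
\end{equation}
Both are proved in Appendix~A. The largest eigenvalue of $\Gamma_R$ is at least $\chi_R[\Gamma]$. Hence the tail weight $W(t)=\int(\lambda^2-t)_+\,dP$ satisfies, for all $t\ge0$,
\begin{equation}
W(t)\;\ge\;\frac1R\left(\tfrac12\chi_R[\Gamma]-t\right).
\label{eq:tail}
\end{equation}

A second bound avoids any reference to pure states. Suppose only that $C(\x)$ tends to a constant $Q$ at large distance. Then $\delta\equiv\frac12(1-Q)-\mu_2$ is nonnegative, and (Appendix~B)
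\begin{equation}
W(t)\;\ge\;\frac1R\left(\tfrac12\chi_R[C-Q]-t\right)-\delta .
\label{eq:two}
\end{equation}
Here $\delta$ is the variance lost to outliers beyond the share of the order parameter. Reference~\cite{OSM1} discards the eigenvalue generated by the mean overlap and compares the rest with a variance-matched law. Convergence to such a law forces $\delta=0$.

The bounds are sharp in the following sense. If the Gibbs state is almost surely unique, then (Appendix~C)
\begin{equation}
\mu_{2n}\;\le\;c_n\sup_R\frac1R\tr\left(\tfrac12C_R\right)^n ,
\label{eq:upper}
\end{equation}
where $c_n\le4^n$ is the Catalan number. Since $c_2=2$, Eq.~\eqref{eq:four} is then an equality. If in addition $\chi_\infty=\sum_r C(r)$ is finite, $P$ is supported in $|\lambda|\le\sqrt{2\chi_\infty}$ and so is not Gaussian.

Finally, $f(x)=x$ in Eq.~\eqref{eq:main}, together with $\delta\ge0$, places the variance deficit between two standard measures of spin-glass order:
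\begin{equation}
Q\;\le\;1-2\mu_2\;\le\;\E\big(m^{(1)}_{\mathbf 0}m^{(2)}_{\mathbf 0}\big)^2 .
\label{eq:order}
\end{equation}
The deficit vanishes when the Gibbs state is unique and is positive when $Q>0$. This parallels the narrowed semicircle of subcritical Curie--Weiss matrices \cite{KK}.

\textit{Heavy tails at and below criticality.}---The $q$-Gaussians have densities proportional to $[1-(1-q)\lambda^2/\lambda_0^2]_+^{1/(1-q)}$. For $q<1$, $\lambda^2$ is a multiple of a beta variable. Multiplying it by a suitable independent gamma variable of mean one gives the square of a Gaussian. By Jensen's inequality, every $q$-Gaussian with $q\le1$ thus has a smaller or equal $W(t)$ than the Gaussian of the same variance, so that $W(t)\le2\mu_2e^{-t/2\mu_2}$. Setting $t=2\mu_2\ln R$ in Eq.~\eqref{eq:tail}, we find that such a limit requires
\begin{equation}
\chi_R[\Gamma]\;\le\;4\mu_2(1+\ln R)\quad\text{for all }R.
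\label{eq:log}
\end{equation}

Slow decay violates this condition. Suppose that $\chi_R[\Gamma]\ge cR^{1-a}$ for large $R$, with $0<a<1$, as happens when $\Gamma(r)\gtrsim r^{-a}$. Choosing $R=\lceil(4t/c)^{1/(1-a)}\rceil$ in Eq.~\eqref{eq:tail} gives $W(t)\ge c't^{-a/(1-a)}$ for large $t$. For $p>2$ we have $\mu_p=\frac p2(\frac p2-1)\int_0^\infty t^{p/2-2}W(t)\,dt$, and therefore
\begin{equation}
\mu_p=\infty\quad\text{for all }p\ge\frac2{1-a}.
\label{eq:div}
\end{equation}
A $q$-Gaussian with $q>1$ has finite moments for $p<2/(q-1)-1$. It can be the limit only if
\begin{equation}
q\;\ge\;\frac{5-3a}{3-a}\;>\;1 ,
\label{eq:q}
\end{equation}
which is the tail index of Ref.~\cite{SM}, now as a bound. When $\delta=0$, Eq.~\eqref{eq:two} gives the same conclusions with $C-Q$ in place of $\Gamma$.

\textit{(i) At $T_c$}, $C(r)\asymp r^{-1-\eta}$ with $\eta=-0.3900(36)$ \cite{Janus13}, so $a\simeq0.61$. Assume that the transition is continuous, in the sense that the Gibbs state at $T_c$ is unique. Then $\Gamma=C$, and Eq.~\eqref{eq:q} requires $q\gtrsim1.33$. For $n\ge2$, Young's inequality bounds $R^{-1}\tr C_R^n$ by $\big(\sum_rC(r)^{n/(n-1)}\big)^{n-1}$. Equations \eqref{eq:upper} and \eqref{eq:div} then show that $\mu_{2n}$ is finite exactly when $n|\eta|<1$. The fourth moment is finite and the sixth is not. Without uniqueness, Eq.~\eqref{eq:two} still excludes the variance-matched Gaussian.

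\textit{(ii) Near $T_c$}, the exclusion persists. Conditioning on more variables lowers the mean variance. Hence $\chi_R[\Gamma]$ is at least the disorder average of the smallest variance of $R^{-1/2}\sum_{r=1}^R\tau_{(r,0,0)}$ in a fixed box, the minimum being over the boundary spins of both replicas. This finite-volume quantity is continuous in $T$. At $T_c$, uniqueness makes it tend to $\chi_R[C]$ as the box grows, so it exceeds $4(1+\ln R)$ for some $R$ and some box. Under the hypotheses of (i), all $q\le1$ are thus excluded on an open interval around $T_c$.

\textit{(iii) Below $T_c$}, let $g^{(1)},g^{(2)}$ be the connected spin correlators between $\mathbf 0$ and $\x$ in the two pure states. Then
\begin{equation*}
\Gamma(\x)=\E\big[g^{(1)}g^{(2)}+g^{(1)}m^{(2)}_{\mathbf 0}m^{(2)}_\x+g^{(2)}m^{(1)}_{\mathbf 0}m^{(1)}_\x\big].
\end{equation*}
Each term is positive definite by Schur's product theorem, so the first alone bounds $\chi_R[\Gamma]$ from below. In the droplet picture $g^{(1)}=g^{(2)}$, and this term decays as $r^{-\theta}$ \cite{FH} with $\theta=0.24(1)$ \cite{Boettcher}. Equation~\eqref{eq:div} then makes the kurtosis infinite, and Eq.~\eqref{eq:q} requires $q\gtrsim1.55$.

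Under RSB, $C-Q$ is an average of positive-definite functions, one for each value of the overlap. The sector of maximal overlap has positive weight, and its measured decay exponent is about $0.65$ at $T=0.64T_c$ \cite{Janus10}. Since this is less than one, Eq.~\eqref{eq:two} excludes the variance-matched Gaussian in this picture as well.

\textit{(iv) For other disorder}, no exponent need be assumed. Fix $b\ge1$. Let $J_{\x\y}=\pm1$ with total probability $1-\epsilon$ along one in-plane axis and $b\epsilon$ along the other two axes, and let $J_{\x\y}=0$ otherwise. This is a network of long rods with about $4b$ cross-links each. Appendix~D proves that for every $\kappa\ge3$ there is a $T_0>0$ such that, for all small $\epsilon$, the Gibbs state is unique for $T\ge T_0$, while
\begin{equation}
\mu_4>\kappa\,\mu_2^2\quad\text{for all }0<T\le T_0 .
\label{eq:rods}
\end{equation}
Wherever this model may have a transition, its kurtosis can be made arbitrarily large. A Gaussian spectrum is therefore not a disorder-independent mark of criticality.

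\textit{Discussion and Conclusions.}---All our bounds concern the spectrum pooled over disorder and thermal samples. Sample-to-sample fluctuations are already included, so they cannot restore a Gaussian by the mixture mechanism suggested in Ref.~\cite{OSM1}.

The bounds also indicate why small systems can look Gaussian. When the Gibbs state is unique, the limiting kurtosis equals $2+4\sum_{r\ge1}C(r)^2$. It reaches the Gaussian value as soon as the sum reaches $1/4$, which requires no long-range correlations. The conflict with Eq.~\eqref{eq:log}, by contrast, appears only once $R^{0.39}$ overtakes a logarithm. It then involves a fraction of order $1/R$ of the eigenvalues, with $R\ll L$. We expect this to be out of reach at $L\approx20$.

Two questions remain open. We have no upper bound on the tails in the ordered phase, where the frozen field $\bar\tau$ may add weight. We also leave undecided the marginal decay $a=1$, for which Eq.~\eqref{eq:log} can hold.

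Equation~\eqref{eq:order} supports the broader proposal of Ref.~\cite{OSM1}, that overlap spectra detect the transition. The signal lies in the width of the bulk, which is removed when spectra are rescaled to a common shape. The proofs of Eqs.~\eqref{eq:main} and \eqref{eq:four} use only translation invariance, bounded entries and finite-range interactions, so they carry over to Ising and Potts cross-sections in any dimension.

\onecolumngrid
\begin{center}\textbf{End Matter}\end{center}
\twocolumngrid

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\noindent\textit{Appendix A: Bounds at arbitrary temperature.}
For a random $L\times L$ matrix let $\|Z\|_p=(L^{-1}\E\tr|Z|^p)^{1/p}$. These norms obey H\"older's inequality. On symmetric matrices, $\tr f(Z)$ is convex if $f$ is convex and monotone if $f$ is monotone. For Lipschitz $f$, the averages $L^{-1}\E\tr f(Z)$ and $L^{-1}\E\tr f(Z')$ differ by at most $\mathrm{Lip}(f)\|Z-Z'\|_2$ \cite{Bhatia}. Conditioning a Gibbs field to obtain independence is a classical device \cite{DT}, and independent blocks were used for spectra in Ref.~\cite{BMP}. Limits are taken in the order $L$, $K$, $\ell\to\infty$, and $c_\ell$ denotes constants independent of $L$ and $K$.

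\textit{1. Walls.} Choose $\lfloor L/(\ell+1)\rfloor$ intervals $I_u$ of length $\ell$ in $\mathbb Z/L\mathbb Z$, any two separated by at least one site. Let $B_{uv}$ be the cube of side $\ell$ that is centered on the plane and meets it in $I_u\times I_v$. Let $\F$ consist of the couplings and both replicas outside all cubes. No bond joins two cubes, so they are independent given $\F$. Put $\xi=\tau-\E[\tau|\F]$ and
\begin{equation}
X=\frac{\xi+\xi^T}{2\sqrt L},\qquad A=\M-X=\E[\M|\F].
\end{equation}
Then $\tr A^2\le L$. Also $X=\sum_eX_e$, where $e=\{u,v\}$ is an unordered pair and $X_e$ consists of the blocks $X_{uv}$ and $X_{vu}$. Given $\F$, the $X_e$ are independent and centered, with entries at most $2/\sqrt L$ in modulus.

In $\E\tr X^{2n}$, a closed walk on block indices contributes only if it uses each of its pairs at least twice. It then visits at most $n+1$ indices. Hence $\|X\|_{2n}\le c_\ell$ for each fixed $n$.

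The matrix $\E[X^2|\F]$ is block diagonal, with blocks
\begin{equation}
D_u=\sum_vD_{uv},\qquad D_{uv}=\E[X_{uv}X_{vu}|\F].
\end{equation}
For a cube $B$ define $\Gamma^B(\x,\y)=\E\,\mathrm{Cov}(\tau_\x,\tau_\y|\F_B)$. This is the mean of a bounded continuous local function, so its value on the torus converges as $L\to\infty$. By translation invariance, every $\E D_u$ tends to the same $\ell\times\ell$ matrix
\begin{equation}
G(i,i')=\sum_{j=1}^\ell\frac{\Gamma^B(ij,i'j)+\Gamma^B(ji,ji')}{4(\ell+1)} .
\end{equation}
The $L^2$ distance between $\E[\tau_\x|\F_B]$ and $\bar\tau_\x$ decreases to zero as $B$ grows. So $\Gamma^B(\x,\y)-\Gamma(\x-\y)\to0$ uniformly as both sites recede from the boundary of $B$. Consequently
\begin{equation}
G(i,i')-\tfrac12\Gamma(i-i')\to0
\label{eq:G}
\end{equation}
uniformly as $i$ and $i'$ recede from the ends of the interval.

\textit{2. Removing outliers.} Moments of $\M$ may be dominated by outliers that $P$ does not see. Let $\Pi$ be the spectral projector of $A$ on $[-K,K]$. It is determined by $\F$, and $\tr(1-\Pi)\le L/K^2$. Set
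\begin{equation}
Y=\Pi X\Pi,\qquad \mathcal N=\Pi\M\Pi=A\Pi+Y .
\end{equation}
H\"older's inequality gives $\|X-Y\|_4\le2\|1-\Pi\|_8\|X\|_8$, and so
\begin{equation}
\|X^2-Y^2\|_2\le c_\ell K^{-1/4}.
\label{eq:XY}
\end{equation}
Let $f$ be continuous and nondecreasing, with $0\le f(x)\le c(x+x^2)$. Each singular value of $\mathcal N$ is at most the corresponding one of $\M$. For $h\ge1$ this implies
\begin{equation*}
\frac1L\E\tr f(\mathcal N^2)\le\int f\big(\min(\lambda^2,h)\big)dP_L+\frac{2c\|\mathcal N\|_8^8}{h^2}.
\end{equation*}
Since $\|\mathcal N\|_8\le K+c_\ell$, letting $L\to\infty$ and then $h\to\infty$ yields
\begin{equation}
\int f(\lambda^2)\,dP\ge\limsup_{L}\frac1L\E\tr f(\mathcal N^2).
\label{eq:star}
\end{equation}

\textit{3. Convexity.} It suffices to prove Eq.~\eqref{eq:main} for Lipschitz $f$, because a general $f$ is an increasing limit of Lipschitz functions of the same kind. Since $\E[Y|\F]=0$,
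\begin{equation}
\E[\mathcal N^2|\F]=A^2\Pi+\E[Y^2|\F],
\label{eq:N}
\end{equation}
and both terms are positive semidefinite. Jensen's inequality and monotonicity give $\E\tr f(\mathcal N^2)\ge\tr f(\E Y^2)$. Using Eqs.~\eqref{eq:XY} and \eqref{eq:star}, and letting $K\to\infty$, we obtain
\begin{equation}
\int f(\lambda^2)\,dP\ge\frac{\tr f(G)}{\ell+1}.
\end{equation}
Replacing $G$ by its $R\times R$ diagonal blocks cannot increase $\tr f$. By Eq.~\eqref{eq:G}, all but a vanishing fraction of these blocks approach $\frac12\Gamma_R$ as $\ell\to\infty$. This proves Eq.~\eqref{eq:main}.

\textit{4. Fourth moment.} Let $\mathcal P_0=\E[\,\cdot\,|\F]$. Let $\mathcal P_2$ be the second Hoeffding projection \cite{Hoeffding}, onto sums of terms that, given $\F$, depend on two of the $X_e$ and have mean zero in each. These projections are mutually orthogonal for $\|\cdot\|_2$. By Eq.~\eqref{eq:N}, $\|\mathcal P_0\mathcal N^2\|_2\ge\|\mathcal P_0Y^2\|_2$. Terms linear in $Y$ have no second-order part, so $\mathcal P_2\mathcal N^2=\mathcal P_2Y^2$. With Eq.~\eqref{eq:XY},
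\begin{equation}
\|\mathcal N^2\|_2^2\ge\|\mathcal P_0X^2\|_2^2+\|\mathcal P_2X^2\|_2^2-c_\ell K^{-1/4}.
\end{equation}
The first term is $L^{-1}\sum_v\E\tr D_v^2$. Next, $\mathcal P_2X^2$ consists of the off-diagonal blocks $\sum_vX_{uv}X_{vu'}$ with $u\ne u'$. Summands with different $v$ are orthogonal, so
\begin{equation}
\|\mathcal P_2X^2\|_2^2=\frac1L\sum_v\sum_{u\ne u'}\E\tr D_{vu}D_{vu'} .
\end{equation}
The entries of $D_{vu}$ are $O(1/L)$, so this equals the first term up to $O(1/L)$. Jensen's inequality and Eq.~\eqref{eq:star} with $f(x)=x^2$ give $\mu_4\ge2\tr G^2/(\ell+1)$. Keep only the entries of $G$ with $|i-i'|\le R$, apply Eq.~\eqref{eq:G}, and let $R\to\infty$. This proves Eq.~\eqref{eq:four}.

\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

\medskip\noindent\textit{Appendix B: Bound from the two-point function.}
Write the in-plane correlation on the torus as $\sum_{k,k'}S_L(k,k')e^{i(kr+k'r')}$, where $S_L\ge0$ has total mass one. Expanding $(\tau+\tau^T)^2$ shows that $\E\M^2$ is circulant, with eigenvalues $L\rho(k)$, where
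\begin{equation}
\rho(k)=\tfrac14\sum_{k'}\big[S_L(k,k')+S_L(k',k)\big]+\tfrac12S_L(k,k).
\label{eq:rho}
\end{equation}
Let $w(k)=|R^{-1}\sum_{r=1}^Re^{ikr}|^2$. Then $0\le w\le1$, $w(0)=1$, and $L^{-1}\sum_kw(k)=1/R$ for $L\ge R$. The function $\min(x,t)$ is concave and at most $(1-w)x+wt$. Hence
\begin{equation}
\int\min(\lambda^2,t)\,dP_L\le\sum_k[1-w(k)]\rho(k)+\frac tR .
\label{eq:min}
\end{equation}
The first part of Eq.~\eqref{eq:rho} contributes $\frac12(1-\chi_R[C]/R)$ to the sum in the limit.

For the second part, note that $S_L$ converges weakly to the spectral measure $S$ of $C$. The mass that $S$ gives to the line $k=k'$ is the mean of $C$ along the antidiagonal, and the mass of the origin is the mean of $C$ over the plane. Both equal $Q$. The line is closed and $w(0)=1$, so the second part contributes zero in the limit. Thus
\begin{equation*}
\int\min(\lambda^2,t)\,dP\le\frac{1-Q}2-\frac1R\left(\tfrac12\chi_R[C-Q]-t\right).
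\end{equation*}
Since $\chi_R[C-Q]\ge0$, letting $R\to\infty$ and then $t\to\infty$ gives $\delta\ge0$. Subtracting the inequality from $\mu_2$ gives Eq.~\eqref{eq:two}.

The eigenvalue generated by the mean overlap of the plane carries variance $S_L(0,0)$. By Eq.~\eqref{eq:rho}, the variance left after subtracting this is at least $\frac12[1-S_L(0,0)]$, and $\limsup S_L(0,0)\le Q$. A limit that retains this variance therefore has $\delta=0$.

\renewcommand{\theequation}{C\arabic{equation}}
\setcounter{equation}{0}

\medskip\noindent\textit{Appendix C: Unique Gibbs state.}
We keep the notation of Appendix~A. Now $\bar\tau=0$, and the walls occupy a fraction $O(1/\ell)$ of the plane. So $\limsup_L\|A\|_2\to0$ as $\ell\to\infty$. Applying the Lipschitz bound to truncations of $\lambda^{2n}$, we get
\begin{equation}
\mu_{2n}\le\limsup_\ell\limsup_L L^{-1}\E\tr X^{2n}.
\end{equation}
Write $\E[X\otimes X|\F]=\sum_\nu Z_\nu\otimes Z_\nu$ with real symmetric $Z_\nu$. In the walk expansion, only walks that traverse a tree on $n+1$ block indices survive as $L\to\infty$. As in Wigner's theorem, up to $O(1/L)$ they give one term $L^{-1}\sum\tr Z_{\nu_1}\cdots Z_{\nu_{2n}}$ for each of the $c_n$ noncrossing pairings, the sum running over indices that agree within each pair. Buchholz's inequality \cite{Buchholz} states that any such paired sum of traces is at most $\tr(\sum_\nu Z_\nu^2)^n$. Hence
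\begin{equation}
L^{-1}\E\tr X^{2n}\le c_nL^{-1}\sum_u\E\tr D_u^n+O(1/L).
\end{equation}

Each $D_u$ is an average of bounded local functions along two lines. Two such functions decorrelate at large separation, uniformly in $L$. Indeed, condition on the exterior of two disjoint large boxes around them. By uniqueness, each conditional mean is close in $L^1$ to a function of nearby couplings alone, and the two sets of couplings are independent. Therefore $D_u\to G$ in $L^2$, and $\mu_{2n}\le c_n\limsup_\ell\tr G^n/(\ell+1)$. Finally $\Gamma^B\le C$ as quadratic forms, so $G\le\frac12C_\ell$. This proves Eq.~\eqref{eq:upper}.

\renewcommand{\theequation}{D\arabic{equation}}
\setcounter{equation}{0}

\medskip\noindent\textit{Appendix D: Diluted rods.}
The spins of a finite cluster of nonzero bonds can be reversed freely, so $\bar\tau=0$ on it. The probability that the origin lies in a rod without cross-links is
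\begin{equation*}
\sum_{n\ge1}n\epsilon^2(1-\epsilon)^{n-1}(1-b\epsilon)^{4n}\to(1+4b)^{-2}
\end{equation*}
as $\epsilon\to0$. For small $\epsilon$, Eq.~\eqref{eq:main} with $f(x)=x$ thus gives $\mu_2\ge\frac14(1+4b)^{-2}$ at every temperature.

Let $s^*$ satisfy all rod bonds, except at most one on each periodic line. The entropy is at most $L^3\ln2$, so $\langle H\rangle\le H(s^*)+TL^3\ln2$. The mean number of unsatisfied bonds per site is therefore at most $2b\epsilon+\frac12T\ln2+1/L$. The overlap changes across a rod-direction bond only if that bond is absent or is unsatisfied in one replica. As $L\to\infty$, this has probability at most
\begin{equation}
\omega=(1+4b)\epsilon+T\ln2 .
\end{equation}

Take the row index of $\tau$ along the rods. Divide the rows into groups of $R$, and replace each row by the first of its group. The resulting overlap matrix $\M'$ has rank at most $2L/R+2$, and $\limsup_L\|\M-\M'\|_2^2\le4R\omega$. By the Eckart--Young theorem \cite{Bhatia}, the squares of all but the $2L/R+2$ largest singular values of $\M$ sum to at most $\tr(\M-\M')^2$. Hence
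\begin{equation}
\int\min(\lambda^2,t)\,dP\le\frac{2t}R+4R\omega .
\end{equation}
Suppose that $\mu_4\le\kappa\mu_2^2$, and take $t=\kappa\mu_2/2$ and $R=\lceil4\kappa\rceil$. Since $\min(x,t)\ge x-x^2/4t$, the left side is at least $\mu_2/2$. It follows that $\mu_2\le16R\omega$. This contradicts the lower bound on $\mu_2$ once $T\le T_0$ and $\epsilon$ are small enough, with $T_0$ depending only on $b$ and $\kappa$. Equation~\eqref{eq:rods} follows.

For $T\ge T_0$ we use Newman's criterion \cite{Newman}: the Gibbs state is almost surely unique if independent bond percolation with probabilities $\E(1-e^{-2|J_{\x\y}|/T})$ has no infinite cluster. The open run along the rod direction through a given site has mean size at most $2e^{2/T_0}$. On average it therefore meets at most $8b\epsilon e^{2/T_0}$ open cross-links. For small $\epsilon$ this is less than one, and comparison with a subcritical branching process shows that all clusters are finite.

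\end{document}
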